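\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf From Inscribed Balls through Hardy Spaces to the\\[2pt]
Wirtinger-Sobolev Constants of Convex Polytopes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
We find the Dirichlet eigenvalues of $(-\Delta)^m$, up to a factor $1+o(1)$, as the order $m$
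goes to infinity. The result holds for every eigenvalue of fixed index, on every convex
polytope in every dimension, and on every convex body whose inscribed ball is locked by its
points of contact. Apart from the inradius, the answer depends only on these points, which enter
through a Hardy space on the complex sphere. For triangles and generic convex polygons, the constant
for the first eigenvalue is evaluated in terms of the Gamma function.
\end{quote}

\section{{\large Introduction and main results}}

Let $\Om\subset\R^d$ be bounded, open, and convex. With
$\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$, put
\[E(u)=(2\pi)^{-d}\int|\xi|^{2m}|\hat u(\xi)|^2d\xi,\qquad u\in H_0^m(\Om),\]
and let $\la_1\le\la_2\le\ldots$ be the eigenvalues of this form in $L^2(\Om)$. They depend on
$m$ and $\Om$, and they have several interpretations.

\hd{Differential operators.} They are the eigenvalues of $(-\Delta)^m$ when all derivatives
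of order less than $m$ are required to vanish on $\partial\Om$.

\hd{Wirtinger-Sobolev inequalities and Green's kernels.} The number $1/\la_1$ is the best
constant in $\int|u|^2\le C\int|\nabla^mu|^2$ on $H_0^m(\Om)$. It is also the norm of the
integral operator whose kernel is the Green function of $(-\Delta)^m$.

\hd{Toeplitz matrices.} Write $c_m$ for $\la_1$ when $\Om=(0,1)$. The least eigenvalue of the
$N\times N$ Toeplitz matrix with symbol $|1-t|^{2m}$ behaves like $c_m/N^{2m}$ as $N\to\infty$
\cite{Pa}. For convolution operators in several variables, see \cite{Wi}.

\medskip
B\"ottcher and Widom \cite{BW} proved that
\begin{equation}\label{BW}
c_m\sim\sqrt{8\pi m}\,(4m/e)^{2m}\quad\mbox{as}\quad m\to\infty,
\end{equation}
where $\sim$ means that the quotient tends to $1$. We ask what takes the place of (\ref{BW})
in several dimensions. The answer involves the sequence
\[\Lambda_d(m)=\frac{2\pi}{\Gamma(d/2)}\,(2m)^{d/2}\Big(\frac{2m}{e}\Big)^{2m}\]
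and the following two objects.

\hd{The contact set.} Let $\rho$ be the inradius of $\Om$. Choose a ball of radius $\rho$ in $\Om$, with
center $x_0$, and put
\[Z=\{\zeta\in S^{d-1}:x_0+\rho\zeta\in\partial\Om\}.\]
The origin always lies in the convex hull of $Z$. We call the ball {\em locked} if the origin
is an interior point of this hull. Simplices, cubes, and balls have this property.

\hd{The Hardy space.} Consider the complex sphere
$\cQ=\{(q,\xi)\in\C\times\C^d:q^2+\xi\cdot\xi=1\}$. It contains the real hyperboloid $\Sigma$ of
the points $(iw,\sqrt{1+w^2}\,\omega)$ with $w\in\R$, $\omega\in S^{d-1}$. We give $\Sigma$ the probability measure
\[d\mu=\frac{dw}{\pi(1+w^2)}\,d\omega,\]
where $d\omega$ is normalized surface measure, and we write $\|\cdot\|$ for the norm in $L^2(\mu)$. Let $\cP$
be the linear span of the functions
\begin{equation}\label{exp}
e_{s,c}(q,\xi)=e^{-sq-ic\cdot\xi}\qquad(s\in\R,\ c\in\R^d,\ s>c\cdot\zeta\ \mbox{ for all }\zeta\in Z)
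\end{equation}
on $\cQ$, and let $\cH$ be its closure in $L^2(\mu)$. The basic constant is
\[S(Z)=\sup_{0\ne p\in\cP}\frac{|p(1,0)|^2}{\|p\|^2}.\]
For the higher eigenvalues, put $\tilde p(y)=p(\sqrt{1-y\cdot y},\,y)$. Let $\cP_j$ consist of the
$p\in\cP$ with $\tilde p(y)=O(|y|^j)$ as $y\to0$, and define
\[B_j(p)=\sum_{|\al|=j}\frac{|\partial^\al\tilde p(0)|^2}{\al!},\qquad
S_{j,l}(Z)=\sup_{V\subset\cP_j,\ \dim V=l}\ \ \min_{0\neq p\in V}\frac{B_j(p)}{\|p\|^2}\]
for $j\ge0$ and $1\le l\le\binom{j+d-1}{d-1}$. In particular $S_{0,1}=S$. Every natural number is
uniquely of the form $n=\binom{j+d-1}{d}+l$ with such $j$ and $l$.

\hd{Theorem 1.} {\em Suppose the inscribed ball is locked. Then the numbers $S_{j,l}(Z)$ are
finite and positive, and for each fixed $n=\binom{j+d-1}{d}+l$,}
\begin{equation}\label{main}
\la_n\sim\frac{m^j}{S_{j,l}(Z)}\,\frac{\Lambda_d(m)}{\rho^{2m}}\quad\mbox{\em as}\quad m\to\infty.
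\end{equation}

\hd{Theorem 2.} {\em Let $\Om$ be a convex polytope. Let $d-k$ be the dimension of the set of
centers of the balls of radius $\rho$ in $\Om$, and take $x_0$ in the relative interior of this set.
If $k=d$, then the ball is locked and {\rm(\ref{main})} holds. If $k<d$, then $Z$ spans a
$k$-dimensional subspace, and for each fixed $n$,
\[\la_n\sim\frac{1}{S(Z)}\,\frac{\Lambda_k(m)}{\rho^{2m}}\quad\mbox{as}\quad m\to\infty,\]
where $S(Z)$ is computed in that subspace.}

\hd{Theorem 3.} {\em Let $d=2$, and suppose the inscribed disk is locked and has exactly three
points of contact. Let $A_1,A_2,A_3$ be the angles of the triangle formed by the tangents at these
points. Then}
\[S(Z)=\frac{2}{\pi^2}\prod_{j=1}^3\cos\frac{A_j}{2}\;\Gamma\Big(\frac{A_j}{\pi}\Big),
\qquad
\la_1\sim\frac{2\pi^3m}{\prod_{j=1}^3\cos(A_j/2)\,\Gamma(A_j/\pi)}\Big(\frac{2m}{e\rho}\Big)^{2m}.\]

\medskip
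We will see that $S(Z)=1$ for a ball, so that (\ref{BW}) is the case $d=n=1$, $\rho=1/2$ of
Theorem~1. Theorem~3 applies to every triangle. It also applies to every convex polygon that has no parallel
sides and whose inscribed circle does not touch four sides. For arbitrary convex sets we obtain the following.

\hd{Corollary.} {\em For every bounded open convex set $\Om$ there is an $m_0$ such that
$\la_1\ge c_m/(2\rho)^{2m}$ for all $m\ge m_0$. Moreover,
$\la_n^{1/2m}=2m/(e\rho)+O(\log m)$ for each fixed $n$.}

\medskip
The theorems give no rate of convergence. They do not cover curved bodies with an
unlocked ball, such as a noncircular ellipse, and they do not cover nonconvex sets.

Section 2 describes earlier work. Theorem 1 is proved in Section 3, Theorem 2 and the
corollary in Section 4, and Theorem 3 in Section 5.

\section{{\large History of the problem}}

{\bf The interval.} The proof of (\ref{BW}) in \cite{BW} starts from an explicit formula for the Green
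kernel and shows that this kernel is nearly of rank one. Kalyabin \cite{Ka} obtained the relative
error $O(1/m)$. No such formula for the kernel is available on a triangle or a cube.

\hd{Several dimensions.} The closest work is that of Buoso and Freitas \cite{BF}. For the
unit ball they bounded $\la_1$ by two quantities that are asymptotic to $2^{-d/2}\Lambda_d(m)$ and
$\Lambda_d(m)$. For boxes they proved $\la_1^{1/2m}=2m/(e\rho)+O(\log m)$, and they conjectured this
relation for all domains of finite measure. The convex case is contained in our corollary. Such a relation
determines $\la_1$ only up to a power of $m$. Theorems 1 and 2 identify that power and the constant
in front of it. For a box, the number $k$ in Theorem 2 is the number of directions in which the edges
are shortest.

\hd{Inradius bounds.} For $m=1$, the inequality of the corollary is due to Hersch \cite{He} and
Protter \cite{Pr}. For general $m$, Owen's Hardy-Rellich inequality \cite{Ow} gives
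$\la_1\ge[(2m-1)!!]^2/(2\rho)^{2m}$ on convex sets, which is too small by a factor of roughly $4^m$.
Recent bounds for fixed order can be found in \cite{BBB}, \cite{FLS}.

\hd{Sources of the method.} Estimating holomorphic functions along analytic disks is standard in
pluripotential theory \cite{Po}. Our disks are rational curves whose poles are in
electrostatic equilibrium in the manner of Stieltjes \cite[\S6.7]{Sz}. A similar pole ansatz with null
residues is used for half-wave maps in \cite{BKL}. Holomorphic functions on $\cQ$ with boundary values on $\Sigma$ occur,
for the round cone, in \cite{BM}. Section 5 uses the Fourier description of Hardy spaces on tubes
\cite[Ch.~III]{SW}. The trial function $(1-|x|^2)^m$ already appears in \cite{BW} and \cite{BF}. We
will use linear combinations of its translates and dilates.

\hd{A natural guess.} When the ball is locked, the first eigenfunction concentrates at its center
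(see the end of Section 3). One might therefore expect $\la_1$ to be asymptotic to the first eigenvalue of
the inscribed ball. Theorem 3 shows that this is false. For the equilateral triangle, the quotient of the two
tends to
\[\frac{4\pi^2}{3\sqrt3\,\Gamma(1/3)^3}\approx0.395.\]

\section{{\large Proof of Theorem 1}}

We may assume that $x_0=0$ and $\rho=1$. Then $x\cdot\zeta<1$ for all $x\in\Om$ and $\zeta\in Z$. Put
\[\nu=m+d/2,\qquad\kappa=\pi|S^{d-1}|=2\pi^{1+d/2}/\Gamma(d/2).\]
Each half of $\Sigma$ is parametrized by $\xi\in\R^d$, $|\xi|>1$. From now on
$w=\sqrt{|\xi|^2-1}$ and $g_\pm(\xi)=g(\pm iw,\xi)$. In these coordinates
\begin{equation}\label{mu}
d\mu=\frac{d\xi}{\kappa\,w\,|\xi|^d},\qquad\|g\|^2=\int_{|\xi|>1}(|g_+|^2+|g_-|^2)\,d\mu .
\end{equation}

\hd{Analytic disks.} For real $t_j$ let $F_j(z)=(e^{it_j}+z)/(e^{it_j}-z)$. Then $F_j(0)=1$,
$\re F_j>0$ for $|z|<1$, and $F_j(e^{it})=i\cot((t-t_j)/2)$.

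\hd{Lemma 1.} {\em Let $\zeta_1,\ldots,\zeta_N$ be distinct unit vectors, $N\ge2$. Let $(q^0,\xi^0)\in\cQ$ and suppose
$(\re q^0,\im\xi^0)=\sum a_j(1,\zeta_j)$ with all $a_j>0$. Then there are unique numbers
$0=t_1<\ldots<t_N<2\pi$ for which the curve
\[q(z)=i\,\im q^0+\sum a_jF_j(z),\qquad\xi(z)=\re\xi^0+i\sum a_j\zeta_jF_j(z)\]
lies in $\cQ$. They depend smoothly on $q^0,\xi^0$, and the $a_j$.}

\medskip\noindent{\em Proof.} Put $c_{jl}=a_ja_l(1-\zeta_j\cdot\zeta_l)$ and
$b_j=a_j(\im q^0+\zeta_j\cdot\re\xi^0)$. We have $c_{jj}=0$, $c_{jl}>0$ for $j\ne l$, and
$2\sum b_j=\im((q^0)^2+\xi^0\cdot\xi^0)=0$. The rational function
\[q^2+\xi\cdot\xi={\rm const}+2i\sum_jb_jF_j+\sum_{j\ne l}c_{jl}F_jF_l\]
is bounded at infinity and equals $1$ at $z=0$. It is therefore identically $1$ if and only if its residues
vanish, that is, if and only if
\[b_j+\sum_{l\ne j}c_{jl}\cot\frac{t_j-t_l}{2}=0\qquad(1\le j\le N).\]
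The left sides add up to zero. They are the partial derivatives of
\[\sum_jb_jt_j+2\sum_{j<l}c_{jl}\log\sin\frac{t_l-t_j}{2}.\]
On the simplex $0=t_1<\ldots<t_N<2\pi$, this function has a negative definite Hessian, and it tends to
$-\infty$ at the boundary. So it has exactly one critical point, and the implicit function theorem gives
the smoothness. $\Box$

\medskip
The curve passes through $(q^0,\xi^0)$ at $z=0$, and it maps the unit circle, with the poles removed,
into $\Sigma$. If all $\zeta_j$ lie in $Z$, then every $p\in\cP$ is bounded along the curve for $|z|<1$, because
\[|e_{s,c}(q(z),\xi(z))|=\exp\Big(-\sum a_j(s-c\cdot\zeta_j)\,\re F_j(z)\Big)\le1 .\]

\hd{Bounded point evaluations.} The next lemma is where the locking is used.

\hd{Lemma 2.} {\em There are a neighborhood $U\subset\C^d$ of $\{y\in\R^d:|y|\le4/5\}$ and a
constant $C$ such that $\sup_U|\tilde p|\le C\|p\|$ for all $p\in\cP$.}

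\medskip\noindent{\em Proof.} Choose $\zeta_1,\ldots,\zeta_N\in Z$ whose convex hull has $0$ in its
interior. The vectors $(1,\zeta_j)$ span $\R^{1+d}$, and $(1,0)$ is a combination of them with positive
coefficients. Hence there are linear forms $a_j$ with $v=\sum a_j(v)(1,\zeta_j)$ for all $v\in\R^{1+d}$ and
$a_j(1,0)>0$. Let $y,\beta\in\R^d$ with $|y|<9/10$ and $|\beta|<\eps$, and put $\xi^0=y+i\beta$ and
$q^0=\sqrt{1-\xi^0\cdot\xi^0}$. If $\eps$ is small, the numbers $a_j(\re q^0,\beta)$ are positive, and
Lemma~1 provides a curve $(q(z),\xi(z))$ that depends smoothly on $y$ and $\beta$.

Let $J(z)=\det(\partial\xi(z)/\partial y)$. This is a rational function of $z$ with $J(0)=1$, and its
poles are on the unit circle. Write $\langle\cdot\rangle$ for the mean over that circle. Jensen's formula gives
\[\langle\log|J|\rangle\ge0,\qquad\log|\tilde p(y+i\beta)|\le\langle\log|p(q,\xi)|\rangle.\]
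On the circle, $|q|$ and $|\xi|$ are at most $C\max_j|z-e^{it_j}|^{-1}$, so
$\langle\log(|q|\,|\xi|^d)\rangle\le C$. The inequality of the arithmetic and geometric means now yields
\begin{equation}\label{AG}
|\tilde p(y+i\beta)|^2\le C\,\Big\langle\frac{|p_+(\xi)|^2+|p_-(\xi)|^2}{w\,|\xi|^d}\,|J|\Big\rangle .
\end{equation}

Fix $\beta$ and a point $z$ on the circle. The map $y\mapsto\xi(z)\in\R^d$, defined where $z$ is not a pole,
has the Jacobian $J(z)$. These maps form a semialgebraic family, since the points $e^{it_j}$ are characterized by algebraic
equations and their cyclic order. In a semialgebraic family, the number of connected components of a
fiber is uniformly bounded \cite[\S9.3]{BCR}. Thus each $\xi$ has at most $N_0$ preimages at which
$J\ne0$, with $N_0$ independent of $\xi,\beta,z$. We integrate (\ref{AG}) in $y$ and use the area formula and
(\ref{mu}) to get
\[\int_{|y|<9/10}|\tilde p(y+i\beta)|^2dy\le CN_0\kappa\,\|p\|^2 .\]
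Integration in $\beta$ and the mean value inequality for holomorphic functions complete the proof. $\Box$

\medskip
By Lemma 2, the map $p\mapsto\tilde p$ extends continuously to $\cH$. If $g_m\wto g$ weakly in $\cH$, then
$\tilde g_m\to\tilde g$ locally uniformly in $U$, together with all derivatives. The functions $\tilde e_{1,c}$ with small
$|c|$ are the characters $e^{-ic\cdot y}$ times a fixed nonvanishing function. Hence every polynomial
occurs as a Taylor polynomial of some $\tilde p$ at $0$.

Let $\cH_j=\{g\in\cH:\tilde g=O(|y|^j)\}$. This subspace has codimension $n_j=\binom{j+d-1}{d}$,
and $\cP_j$ is dense in it. The form $B_j$ is bounded on $\cH_j$ and has rank $\binom{j+d-1}{d-1}$. Its
nonzero eigenvalues are the numbers $S_{j,l}$, which are therefore finite and positive.

\hd{From Sobolev functions to the Hardy space.} For $u\in C_c^\infty(\Om)$ and $\re q\ge0$ put
\begin{equation}\label{gu}
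g_u(q,\xi)=\gamma\,\hat u(\nu\xi)\,e^{-\nu q}(1+q)^\nu q^{1/2},\qquad\gamma^2=\kappa\,\nu^{2\nu}(2\pi)^{-d},
\end{equation}
with principal branches. On $\Sigma$ we have $(g_u)_\pm=e^{\mp i\Theta}f_u$, where
\[f_u(\xi)=\gamma\,\hat u(\nu\xi)\,|\xi|^\nu w^{1/2},\qquad\Theta=\nu(w-\arctan w)-\pi/4 .\]
By (\ref{mu}), $\int_{|\xi|>1}|f_u|^2d\mu$ is exactly the part of $E(u)$ that comes from frequencies of length greater
than $\nu$. In particular $\|g_u\|^2\le2E(u)$. Since $w-\arctan w$ has a positive derivative for $w>0$, the
Riemann-Lebesgue lemma shows that $e^{\pm2i\Theta}\to0$ weak-$*$ in $L^\infty$ as $m\to\infty$. Consequently,
\begin{equation}\label{RL}
\int_{|\xi|>1}|e^{i\Theta}g_++e^{-i\Theta}g_-|^2d\mu\to\|g\|^2\quad\mbox{for each }g\in L^2(\mu).
\end{equation}

\hd{Lemma 3.} {\em {\rm(a)} For $u\in H_0^m(\Om)$, the restriction of $g_u$ to $\Sigma$ lies in $\cH$,
and for real $|y|\le4/5$ the value $\tilde g_u(y)$ is given by {\rm(\ref{gu})} at the point $(\sqrt{1-|y|^2},y)$.

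{\rm(b)} If $u_m\in H_0^m(\Om)$ and $g_{u_m}\wto g$, then $\|g\|^2\le\liminf E(u_m)$.}

\medskip\noindent{\em Proof.} (a) By continuity it suffices to consider $u\in C_c^\infty(\Om)$. Choose an integer
$N>\nu+3/2$. On $\cQ$ we may write $(1+q)^N=P_1(\xi\cdot\xi)+qP_2(\xi\cdot\xi)$ with polynomials $P_1,P_2$.
Hence
\[g_u=\gamma\,\big[b(q)\,\hat u_1(\nu\xi)+q\,b(q)\,\hat u_2(\nu\xi)\big]e^{-\nu q},\qquad b(q)=(1+q)^{\nu-N}q^{1/2},\]
where $u_l=P_l(-\Delta/\nu^2)u\in C_c^\infty(\Om)$. The functions $b(q)$ and $qb(q)$ are holomorphic
for $\re q>0$, continuous for $\re q\ge0$, and vanish at infinity. They are therefore uniform limits of linear
combinations of $(1+q)^{-r}$, $r=1,2,\ldots\,$. Finally,
\[(1+q)^{-r}\hat u_l(\nu\xi)e^{-\nu q}=\int_0^\infty\!\!\int_\Om\frac{s^{r-1}e^{-s}}{(r-1)!}\,u_l(x)\,
e_{\nu+s,\,\nu x}(q,\xi)\,dx\,ds .\]
The exponentials here satisfy the condition in (\ref{exp}), because $x\cdot\zeta<1$. The integral converges in $\cH$
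and also at the points $(\sqrt{1-|y|^2},y)$, which proves (a).

(b) The inner product of $g_{u_m}$ with $g$ equals
$\int_{|\xi|>1}f_{u_m}\overline{(e^{i\Theta}g_++e^{-i\Theta}g_-)}\,d\mu$.
Apply the Cauchy-Schwarz inequality and (\ref{RL}). $\Box$

\hd{The $L^2$ norm.} Put
\[\Lambda=\kappa\,(2\pi\nu)^{-d/2}(2\nu/e)^{2\nu}.\]
Then $\Lambda\sim\Lambda_d(m)$. Frequencies of length greater than $4\nu/5$ contribute at most $(4\nu/5)^{-2m}E(u)$ to
$\int|u|^2$. Since $4/5>2/e$, this is exponentially small compared with $E(u)/\Lambda$. For the
remaining frequencies we use Lemma 3(a). With $H_u(\eta)=\tilde g_u(\eta/\sqrt\nu)$ we obtain, for some $\delta>0$,
\begin{equation}\label{L2}
\Lambda\int|u|^2dx=\|H_u\|_\nu^2+O(e^{-\delta m})E(u).
\end{equation}
Here $\|\cdot\|_\nu$ is the $L^2$ norm on $|\eta|\le\frac45\sqrt\nu$ with the weight
\[W_\nu(\eta)=\frac{(2\pi)^{-d/2}}{q}\exp\Big(-2\nu\int_q^1\frac{t\,dt}{1+t}\Big),\qquad q=\sqrt{1-|\eta|^2/\nu}.\]
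The weights $W_\nu$ converge pointwise to the standard Gaussian density, and
$W_\nu(\eta)\le Ce^{-3|\eta|^2/8}$. Let $\Pi_j$ denote the polynomials of degree less than $j$.

\hd{Lemma 4.} {\em Suppose $g_{u_m}\wto g$, and let $j\ge0$. Then
\[\nu^j\min_{T\in\Pi_j}\|H_{u_m}-T\|_\nu^2\to B_j(g).\]
If $\nu^j\|H_{u_m}\|_\nu^2$ is bounded, then $g\in\cH_j$.}

\medskip\noindent{\em Proof.} Let $G$ be the homogeneous part of degree $j$ in the Taylor series of $\tilde g$.
Lemma 2 and Taylor's formula give
\[H_{u_m}=T_m+\nu^{-j/2}(G+r_m),\qquad T_m\in\Pi_j,\qquad\|r_m\|_\nu\to0 .\]
All moments of $W_\nu$ converge. So the expression in the lemma tends to the squared distance from $G$ to
$\Pi_j$ in the Gaussian $L^2$ space. Modulo $\Pi_j$, the monomials $\eta^\al$ with $|\al|=j$ are the Hermite
polynomials, which are orthogonal and have the squared norms $\al!$. Thus the squared distance is $B_j(g)$.

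If $\nu^j\|H_{u_m}\|_\nu^2$ is bounded, then the coefficients of $T_m$ are $O(\nu^{-j/2})$. They equal
$\nu^{-|\al|/2}\partial^\al\tilde g_{u_m}(0)/\al!$, and hence $\partial^\al\tilde g(0)=0$ for $|\al|<j$. $\Box$

\hd{Trial functions.} We need three facts about Bessel functions \cite{Wa}. First, in $\R^d$ and for any $\nu>d/2-1$, the function
$|\xi|^{-\nu}J_\nu(R|\xi|)$ is the Fourier transform of a multiple of $(R^2-|x|^2)_+^{\nu-d/2}$. Second,
$\int_0^\infty J_\nu(r)^2dr/r=1/(2\nu)$. Third, Debye's formula states that
\begin{equation}\label{Deb}
\sqrt{2\pi\nu w}\;J_\nu(\nu|\xi|)=2\cos\Theta+o(1)
\end{equation}
locally uniformly in $|\xi|>1$. Given $p=\sum a_re_{s_r,c_r}\in\cP$, define $u_m=u_m(p)$ by
\begin{equation}\label{trial}
\hat u_m(\xi)=\frac{\sqrt{2\pi\nu}\,\nu^\nu}{\gamma}\sum_ra_r\,e^{-ic_r\cdot\xi/\nu}\,|\xi|^{-\nu}J_\nu(R_r|\xi|),
\qquad R_r=1-\frac{s_r}{\nu}.
\end{equation}

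\hd{Lemma 5.} {\em We have $u_m\in H_0^m(\Om)$ for large $m$. Moreover, $E(u_m)\to\|p\|^2$ and $g_{u_m}\wto p$.}

\medskip\noindent{\em Proof.} The $r$th term is supported in the closed ball with center $c_r/\nu$ and radius $R_r$. This
ball lies in $\Om$ if $1+(c_r\cdot\omega-s_r)/\nu<h(\omega)$ for all unit vectors $\omega$, where $h$ is the support
function of $\Om$. For $\omega$ near $Z$ this holds because $c_r\cdot\omega<s_r$ and $h\ge1$. Away from $Z$ it holds for large
$\nu$, because there $h-1$ has a positive lower bound.

The derivative of $w-\arctan w$ with respect to $\log|\xi|$ is $w$. Hence replacing $|\xi|$ by $R_r|\xi|$ in
(\ref{Deb}) changes $\Theta$ into $\Theta-s_rw+o(1)$. It follows that
\begin{equation}\label{f}
f_{u_m}=e^{i\Theta}p_++e^{-i\Theta}p_-+o(1)
\end{equation}
uniformly on each shell $\eps\le w\le1/\eps$. So the part of $E(u_m)$ belonging to this shell tends to
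$\int_{\rm shell}(|p_+|^2+|p_-|^2)d\mu$.

For a single exponential $p=e_{s,c}$, the last integral tends to $1$ as $\eps\to0$,
while the second Bessel formula gives $E(u_m)=1$ exactly. The upper limit of the energy outside the shell therefore tends to zero
with $\eps$. By the triangle inequality the same is true for every $p$, and so $E(u_m)\to\|p\|^2$. Finally, $g_{u_m}$
is bounded in $L^2(\mu)$, and (\ref{f}) gives $(g_{u_m})_\pm=p_\pm+e^{\mp2i\Theta}p_\mp+o(1)$ on each shell.
This proves the weak convergence. $\Box$

\hd{The lower bound.} Let $n=n_j+l$, and let $\phi_1,\ldots,\phi_{l-1}\in\cH_j$ be orthonormal eigenvectors of $B_j$ for
$S_{j,1},\ldots,S_{j,l-1}$. In the span of the first $n$ eigenfunctions of $(-\Delta)^m$ we can find $u_m$ with
$E(u_m)=1$ that satisfies the $n-1$ linear conditions
\[H_{u_m}\perp\Pi_j\ \mbox{ in }L^2(W_\nu),\qquad g_{u_m}\perp\phi_1,\ldots,\phi_{l-1}.\]
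Then $\int|u_m|^2\ge1/\la_n$. Every subsequence has a further subsequence along which $g_{u_m}$ has a weak limit $g$, and
$\|g\|\le1$ by Lemma 3. Lemma 4 shows that $\nu^j\|H_{u_m}\|_\nu^2\to B_j(g)$ and that $g\in\cH_j$. As $g$ is
orthogonal to $\phi_1,\ldots,\phi_{l-1}$, we have $B_j(g)\le S_{j,l}$. From (\ref{L2}) we conclude that
\begin{equation}\label{sup}
\limsup\,\nu^j\Lambda/\la_n\le S_{j,l}.
\end{equation}

\hd{The upper bound.} Given $\eps>0$, choose an $l$-dimensional space $V\subset\cP_j$ on which
$B_j(p)\ge(S_{j,l}-\eps)\|p\|^2$. Let $V'$ be the sum of $V$ and a complement of $\cP_j$ in $\cP$. Then
$\dim V'=n$ and $V'\cap\cH_j=V$. We apply (\ref{trial}) to a basis of $V'$ and extend linearly. By Lemma 5, the resulting map
$u_m:V'\to H_0^m(\Om)$ is injective for large $m$. The min-max principle gives unit vectors $p_m\in V'$ such that
$v_m=u_m(p_m)$ satisfies $\int|v_m|^2\le E(v_m)/\la_n$.

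Pass to a subsequence along which $\nu^j\Lambda/\la_n$ tends to its lower limit and $p_m\to p$. Since $V'$ is
finite-dimensional, $E(v_m)\to1$ and $g_{v_m}\wto p$. By (\ref{L2}) and (\ref{sup}), $\nu^j\|H_{v_m}\|_\nu^2$ is
bounded. Lemma 4 now shows that $p\in V$ and that
\[\liminf\,\nu^j\Lambda/\la_n\ge B_j(p)\ge S_{j,l}-\eps .\]
Together with (\ref{sup}), this proves Theorem 1.

\hd{The ball.} Let $Z=S^{d-1}$ and $s>|c|$. The mean of
$e_{s,c}(q,\sqrt{1-q^2}\,\omega)$ over $\omega$ is an entire function of $q$. It is bounded for $\re q\ge0$, because
$|\im\sqrt{1-q^2}|\le\re q$ there. Poisson's formula at $q=1$ gives $p(1,0)=\int p\,d\mu$ for all $p\in\cP$, and hence $S\le1$.
The functions $e_{s,0}$ with $s\to0$ show that $S\ge1$.

\hd{The Green kernel.} Let $u_m$ be a first eigenfunction with $E(u_m)=1$. By (\ref{L2}), Theorem~1, and Lemma 4 with $j=1$, the function
$H_{u_m}$ differs by $o(1)$ from a constant of modulus $\sqrt{S(Z)}$. Moreover, $\hat u_m(\sqrt\nu\,\eta)$ is proportional to
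$H_{u_m}W_\nu^{1/2}$. So, suitably normalized, $u_m$ differs from $(2m/\pi)^{d/4}e^{-m|x|^2}$ by $o(1)$ in $L^2$. Since
$\la_2/\la_1\to\infty$, the Green operator, multiplied by $\la_1$, differs by $o(1)$ in norm from the projection onto this
Gaussian. Thus the rank-one phenomenon of \cite{BW} persists.

\section{{\large Polytopes and arbitrary convex sets}}

{\bf Reduction to a cross section.} Let $\Om$ be the polytope of Theorem 2, with $x_0=0$ and $\rho=1$. Let $I$
be the set of centers, and let $M$ be the orthogonal complement of its span, so that $\dim M=k$. The set $Z$ consists of the outer normals of the
facets that touch the unit ball. If $\zeta\in Z$, then $c\cdot\zeta\le0$ for all $c\in I$. As $0$ is in the relative interior of
$I$, it follows that $Z\subset M$.

Suppose some nonzero $c\in M$ had $c\cdot\zeta\le0$ for all $\zeta\in Z$. Then small positive
multiples of $c$ would lie in $I$, which is impossible. Hence $0$ is interior to the convex hull of $Z$ in $M$. This settles the case
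$k=d$.

Let $k<d$. The set $\Om'=\{x\in M:x\cdot\zeta<1\mbox{ for all }\zeta\in Z\}$ is a $k$-dimensional polytope with a
locked unit ball and contact set $Z$, and $\Om\subset\Om'\times M^\perp$. Keeping only the component of $\xi$ in $M$ decreases $E$.
Therefore
\begin{equation}\label{cyl}
\la_n(\Om)\ge\la_1(\Om')\sim\Lambda_k(m)/S(Z).
\end{equation}

\hd{The matching upper bound.} We use the notation of Section 3 for $\Om'$, so that now $\nu=m+k/2$. Fix $p\in\cP$ with
$p(1,0)\ne0$. For $\tau\in M^\perp$, define a function $v_{m,\tau}$ on $M$ by formula (\ref{trial}) with $|\xi|$ replaced by
$r=(|\xi|^2+|\tau|^2)^{1/2}$. For $\psi\in C_c^\infty(M^\perp)$ define $u$ by
\[\hat u(\xi,\tau)=\hat\psi(\tau)\,\hat v_{m,\tau}(\xi).\]
By the first Bessel formula, applied in $\R^d$, the function $u$ is supported in the union of finitely many balls $B(c/\nu,1-s/\nu)$ translated by the
points of ${\rm supp}\,\psi$. Such translations do not change the distances to the facets with normals in $Z$, and the other facets have a positive
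distance from the unit ball. So $u$ has compact support in $\Om$ if $m$ is large and $\psi$ is supported in a
sufficiently small fixed ball about $0$. Likewise, $v_{m,\tau}$ has compact support in $\Om'$. We have
\[E(u)=(2\pi)^{k-d}\int|\hat\psi(\tau)|^2\cE_m(\tau)\,d\tau,\qquad
\cE_m(\tau)=(2\pi)^{-k}\int r^{2m}|\hat v_{m,\tau}(\xi)|^2d\xi .\]

Consider first a single exponential $p=e_{s,c}$, and put $R=1-s/\nu\le1$. Then
\[\cE_m(\tau)=2\nu\int_{|\tau|}^\infty J_\nu(Rr)^2\Big(1-\frac{|\tau|^2}{r^2}\Big)^{k/2-1}\frac{dr}{r}.\]
We claim that $\cE_m(\tau)\le C(1+|\tau|)$ and $\limsup_m\cE_m(\tau)\le1$. For $k\ge2$ this is clear, since
$\cE_m\le1$. Let $k=1$, and recall that $|J_\nu(x)|\le\min\{1,(ex/2\nu)^\nu\}$ for $x\ge0$. If $|\tau|\le\nu/4$, then the range
$r\le\nu/2$ contributes an exponentially small amount, and the rest contributes at most $(1-4|\tau|^2/\nu^2)^{-1/2}$. If
$|\tau|>\nu/4$, we split the integral at $r=2|\tau|$ and get $\cE_m(\tau)\le4\nu+2\le16|\tau|+2$. This proves the claim.

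For fixed $\tau$ and at frequencies $\nu\xi$ with $\xi$ in a fixed shell, we have $r=\nu|\xi|+O(1/\nu)$. Hence (\ref{f}) also holds for $v_{m,\tau}$. With
the claim in place of the identity $E(u_m)=1$, the proof of Lemma 5 gives $\cE_m(\tau)\to\|p\|^2$ and
$g_{v_{m,\tau}}\wto p$ for our general $p$. The energy of $v_{m,\tau}$ is at most $\cE_m(\tau)$, so (\ref{L2}) and Lemma 4 yield
$\Lambda\int|v_{m,\tau}|^2\to|p(1,0)|^2$. Dominated convergence and Fatou's lemma now show that
\[E(u)\to\|p\|^2\int|\psi|^2,\qquad\liminf\,\Lambda\int|u|^2\ge|p(1,0)|^2\int|\psi|^2 .\]
These relations remain true if $\psi$ is replaced by a convergent sequence in a fixed $n$-dimensional space of admissible functions. The min-max
principle gives $\limsup\la_n(\Om)/\Lambda\le\|p\|^2/|p(1,0)|^2$. Taking the infimum over $p$ and recalling (\ref{cyl}), we obtain
Theorem 2.

\hd{Proof of the corollary.} Let $\Om$ be bounded, open, and convex, with $x_0=0$ and $\rho=1$. By Carath\'eodory's theorem, $0$ lies in the relative
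interior of a simplex with vertices in $Z$. Let $M$ be the span of these vertices and $k=\dim M\ge1$. The tangent planes at the vertices bound a
simplex $\Om'\subset M$ with a locked unit ball. As in (\ref{cyl}), $\la_1(\Om)\ge\la_1(\Om')$.

If $k=1$, the right side equals $c_m/2^{2m}$. If $k\ge2$, then by Theorem 1 its ratio to $c_m/2^{2m}$ grows like $m^{(k-1)/2}$.
This proves the first assertion. The second follows from the first, from (\ref{BW}), and from Theorem 1 for the inscribed ball,
whose eigenvalues are at least those of $\Om$.

\section{{\large Three points of contact}}

{\bf Coordinates.} Let $d=2$ and $Z=\{\zeta_1,\zeta_2,\zeta_3\}$, where $\zeta_j$ is the normal of the side opposite to the angle $A_j$. Put
\[b_j=\frac{\cos^2(A_j/2)}{2\cos(A_1/2)\cos(A_2/2)\cos(A_3/2)},\]
and introduce linear coordinates $F_1,F_2,F_3$ by $(q,-i\xi)=\sum b_jF_j\,(1,\zeta_j)$. Since
$1-\zeta_1\cdot\zeta_2=2\cos^2(A_3/2)$, and similarly for the other pairs, we have
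$2b_jb_l(1-\zeta_j\cdot\zeta_l)=1$ for $j\ne l$. The equation of $\cQ$ becomes
\[F_1F_2+F_2F_3+F_3F_1=1,\]
and $\Sigma$ is the set on which all $F_j$ are imaginary. The functions (\ref{exp}) are exactly the functions
$\exp(-\sum t_jF_j)$ with all $t_j>0$. The identities $\sum\zeta_j\sin A_j=0$ and $\sum\sin A_j=4\prod\cos(A_j/2)$ show
that the point $(1,0)$ has the coordinates $F_j=\tan(A_j/2)$.

Write $F_j=\cot\al_j$. The cotangent maps the strip $0<\re\al<\pi/2$ conformally onto the right half-plane, and
\[F_1F_2+F_2F_3+F_3F_1-1=\frac{\sin(\al_1+\al_2+\al_3)}{\sin\al_1\sin\al_2\sin\al_3}.\]
So the tube
\[T=\{\al:\ \al_1+\al_2+\al_3=\pi,\ \ 0<\re\al_j<\pi/2\}\]
is mapped into $\cQ$, and $(1,0)$ corresponds to $\al^0_j=(\pi-A_j)/2$. We use $(\al_1,\al_2)$ as coordinates on $T$. Its
base is the triangle with the vertices $v=(0,\frac\pi2)$, $(\frac\pi2,0)$, $(\frac\pi2,\frac\pi2)$.

At almost every point of $\Sigma$, each $\re\al_j$ is $0$ or $\pi/2$, and hence $\sum\al_j$ is $0$ or $\pi$. Let $\Sigma^*$ be the
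part where the sum is $\pi$. Up to null sets, it is the union of the three planes $v+i\R^2$.

\hd{The measure.} In terms of the Dirac function,
\[d\mu=\frac{2\,\delta(|\xi|^2-w^2-1)\,dw\,d\xi}{2\pi^2|1+q|^2}.\]
The Gram matrix of the vectors $b_j(1,\zeta_j)$ for the Lorentz form has $0$ on the diagonal and $1/2$ elsewhere, so its determinant is $1/4$.
Our linear change of coordinates therefore has Jacobian of modulus $1/2$. On the plane $\al=v+it$ the numerator
becomes
\[\frac{|dF_1\,dF_2|}{|F_1+F_2|}=\frac{dt_1\,dt_2}{|\sin\al_1\sin\al_2\sin\al_3|}.\]
Thus $d\mu=|\Psi|^2dt$ on $\Sigma^*$, where
\[\Psi=\frac{1}{\sqrt2\,\pi\,(1+q)}\prod_{j=1}^3(\sin\al_j)^{-1/2}\]
is holomorphic and without zeros in $T$.

\hd{The extremal problem on the tube.} Let $f$ be holomorphic in $T$, continuous on its closure, and rapidly decreasing. By Cauchy's
theorem,
\[\Phi(x)=\int_{\R^2}f(a+it)\,e^{-x\cdot(a+it)}dt\qquad(x\in\R^2)\]
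does not depend on the point $a$ of the closed base. Hence $f(\al^0)=(2\pi)^{-2}\int\Phi(x)e^{x\cdot\al^0}dx$ and
\[\sum_v\int|f(v+it)|^2dt=(2\pi)^{-2}\int|\Phi(x)|^2\sum_ve^{2x\cdot v}\,dx .\]
The Cauchy-Schwarz inequality gives
\begin{equation}\label{tube}
|f(\al^0)|^2\le K\sum_v\int|f(v+it)|^2dt,\qquad
K=\frac1{4\pi^2}\int_{\R^2}\frac{e^{2x\cdot\al^0}\,dx}{\sum_ve^{2x\cdot v}} .
\end{equation}
The constant $K$ cannot be improved, even among the functions $f(\al)=(2\pi)^{-2}\int\Phi(x)e^{x\cdot\al}dx$ with
$\Phi\in C_c^\infty(\R^2)$. The substitution $y_j=e^{-\pi x_j}$ leads to Dirichlet's integral
\[K=\frac1{4\pi^4}\int_0^\infty\!\!\int_0^\infty\frac{y_1^{A_1/\pi-1}y_2^{A_2/\pi-1}}{1+y_1+y_2}\,dy_1dy_2
=\frac1{4\pi^4}\prod_{j=1}^3\Gamma\Big(\frac{A_j}\pi\Big).\]
Since $|\Psi(\al^0)|^{-2}=8\pi^2\prod\cos(A_j/2)$, the formula for $S(Z)$ in Theorem 3 is equivalent to
$S(Z)=K/|\Psi(\al^0)|^2$. To prove this equality we use the factors
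\[r_\eps=\prod_{j=1}^3\frac{e^{\eps\al_j^2}}{1+\eps F_j}\qquad(0<\eps<1).\]
They are uniformly bounded on the closed strips, and they tend to $1$ as $\eps\to0$ wherever all $\al_j\ne0$.

\hd{The upper bound.} If $p\in\cP$, then $f=r_\eps\,p\,\Psi$ is holomorphic in $T$ and rapidly decreasing. It is continuous on the
closure of $T$, because $p$ is bounded and $r_\eps\Psi=O(|\al_j|^{1/2})$ near $\al_j=0$. We insert $f$ in (\ref{tube}) and let
$\eps\to0$. The result is
\[|p(1,0)|^2|\Psi(\al^0)|^2\le K\int_{\Sigma^*}|p|^2d\mu\le K\|p\|^2 .\]

\hd{The lower bound.} Add to $\mu$ a unit mass at $(1,0)$, and let $\cA$ be the weak-$*$ closure of $\cP$ in the $L^\infty$ space of
the resulting measure. Since $\cP$ is an algebra, so is $\cA$. On $\cP$, evaluation at $(1,0)$ is the inner product with a function in
$L^2(\mu)$ of norm $\sqrt{S(Z)}$. This identity passes to weak-$*$ limits, and so
\begin{equation}\label{A}
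|g(1,0)|^2\le S(Z)\,\|g\|^2\quad\mbox{for all }g\in\cA .
\end{equation}

The algebra $\cA$ contains $e^{-tF_j}$ for $t\ge0$. Hence it contains $(1+F_j)^{-1}$ and all polynomials in $(1-F_j)/(1+F_j)$. Using
Fej\'er means and the fact that $F_j$ has an absolutely continuous distribution under $\mu$, we see that $\cA$ contains every bounded
holomorphic function of a single $\al_j$ on the strip. In particular it contains
\[\chi=\frac{e^{\al_1+\al_2+\al_3}-1}{e^\pi-1},\]
which equals $1$ on $\Sigma^*$ and at $(1,0)$ and vanishes almost everywhere on the rest of $\Sigma$. It also contains
$f=(2\pi)^{-2}\int\Phi(x)e^{x_1\al_1+x_2\al_2}dx$ for every $\Phi\in C_c^\infty(\R^2)$. Finally, because $q=\sum b_jF_j$, the
function $r_\eps/\Psi$ is a finite sum of products of bounded holomorphic functions of the single variables $\al_j$. So it too belongs to $\cA$.

We apply (\ref{A}) to $g=\chi\,r_\eps f/\Psi$ and let $\eps\to0$. This gives
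\[\frac{|f(\al^0)|^2}{|\Psi(\al^0)|^2}\le S(Z)\sum_v\int|f(v+it)|^2dt .\]
As $K$ is the best constant in (\ref{tube}) for these $f$, we obtain $S(Z)\ge K/|\Psi(\al^0)|^2$. This proves the formula for
$S(Z)$. The formula for $\la_1$ follows from Theorem 1, since $\Lambda_2(m)=4\pi m\,(2m/e)^{2m}$.

\end{document}
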